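# Exact band condition and nonperturbative Landau levels of ultracold fermions in the bilayer honeycomb optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying Landau levels of the bilayer honeycomb optical lattice without a continuum approximation. At flux $2\pi/q$ with $q$ large, the bands obey an exact cubic condition. Every excited level consists of two bands, and we obtain their dispersion and the gap between them to all orders in the flux. The width of the zeroth level is set by the Kashaev invariant of the figure-eight knot. We also prove that the weak field series of every excited level diverges, and find its complete large order behavior. This establishes, for all Dirac Landau levels, the large order formula and the vacuum–instanton–bion relation that Hatsuda conjectured from numerical data.

Keywords: optical lattices; Landau levels; magnetic tunneling; large order perturbation theory.

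## 1. Introduction

Synthetic gauge fields give access to Landau quantization in optical lattices of chosen geometry. Hou [1] proposed a honeycomb bilayer in which only the $B$ sublattices are coupled. In the continuum approximation he found parabolic bands and flat, equally spaced Landau levels. On the lattice these levels shift, broaden and split, and all three effects reduce exactly to a monolayer problem.

That problem goes back to Rammal [2], and Kerdelhué [3] studied its semiclassical structure. Becker and Zworski [4] proved a Bohr–Sommerfeld rule near the Dirac point, with an error smaller than every power of the flux $\phi$. Exponentially small effects lie beyond that accuracy. Rhim and Park [5] studied the exponential narrowing of the zeroth level. Hatsuda [6] used numerical fits to conjecture the bandwidths with their fluctuation series, the large order growth of perturbation theory, and a relation between the two. He also observed a very narrow gap inside each excited level, without giving a formula. Hatsuda and Sugimoto [7] matched the first fluctuation coefficients to a topological string free energy. Related conjectures for the square lattice appear in [8, 9].

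In this paper we derive an exact band condition, Eq. (17), and the tunneling factor to all orders, Eq. (23). They give the dispersion of all levels in a fixed energy window, Eqs. (25) and (27), and the gap law (26). We then prove the large order formula (30). To our knowledge, Eqs. (17) and (26) and the knot invariant in Eq. (27) are new, and the all-order conjectures of [6] had not been proved.

Canonical contours, minimal solutions and monodromy matrices are ideas of Buslaev and Fedotov [10, 11]. The dispersion relation method is that of Bender and Wu [12].

## 2. The model

Each layer has nearest neighbor tunneling $t>0$, and the $B$ sites of the two layers are joined by $t_\perp>0$. Their ratio is arbitrary but fixed. Let $\phi$ be the phase acquired around a hexagon. In the Landau gauge the tunneling from $A$ to $B$ is $-tD$, where
$$(D\psi)(x)=(1+e^{ix})\psi(x)-\psi(x+\phi),\qquad x\in x_0+\phi\mathbb Z, \tag{1}$$
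and $x_0$ is the conserved momentum. On states even or odd under exchange of the layers, the Hamiltonian is
$$H_\pm=-\begin{pmatrix}0&tD^\dagger\\ tD&\pm t_\perp\end{pmatrix}.$$
Each eigenvalue $\lambda\ge0$ of $L=D^\dagger D$ therefore gives the four energies $\pm\mathcal E$ and $\pm(t_\perp+\mathcal E)$, with
$$\mathcal E(\lambda)=\sqrt{t_\perp^2/4+t^2\lambda}-t_\perp/2 . \tag{2}$$
It suffices to describe the branch $+\mathcal E$. The levels of [1] correspond to $\mathcal E\approx t^2\lambda/t_\perp$ and $\lambda\approx\sqrt3\,n\phi$.

Writing $\psi=\psi_0f$ with $D\psi_0=0$ turns $L\psi=\lambda\psi$ into
$$a(x)f(x+\phi)-[a(x)+1-\lambda]f(x)+f(x-\phi)=0,\qquad a(x)=2+2\cos x. \tag{3}$$
For $\phi=2\pi p/q$ in lowest terms, $L$ reduces to a $q\times q$ matrix. The Chambers formula [2, 13] reads
$$\det(L_{\mathbf k}-\lambda)=P(\lambda)+|\xi(\mathbf k)|^2,\qquad \xi=\det D=1+e^{ik_1}+e^{ik_2}. \tag{4}$$
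Here $k_1,k_2$ are the magnetic Bloch phases, $P$ does not depend on them, and $P(0)=0$. Equivalently, the transfer matrix of (3) over $q$ steps to the left has trace $P+1+\prod_{j=1}^q a(x+j\phi)$. For real $x$ the product lies in $[0,4]$.

Throughout, $|\phi|$ is small and $|\lambda|\le r_0$. The constant $r_0>0$ is independent of $\phi$ and may be decreased finitely many times. The letters $C,c$ denote positive constants. We also need
$$S=\int_0^{2\pi/3}\log a(x)\,dx=2.02988\ldots,$$
which is the hyperbolic volume of the figure-eight knot complement.

## 3. The low energy solution

We first construct a slowly varying solution of (3). For later use we allow $\phi=he^{i\vartheta}$ with $0\le\vartheta\le\pi/4$. A subscript $-$ denotes the argument $x-\phi$. Setting $f(x+\phi)=[1+\rho(x)]f(x)$ gives
$$a\rho=\frac{\rho_-}{1+\rho_-}-\lambda. \tag{5}$$

**The contour.** Fix a small $\delta>0$. Let $\Gamma$ be oriented upward and symmetric under $x\to-x$. Its upper half is the segment from $0$ to $\delta+2i$, followed by the ray of direction $ie^{i\vartheta/2}$. With $\tau=e^{-i\vartheta}dx/|dx|$, we have on $\Gamma$
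$$c\le \operatorname{Re}(\tau\log a)\le 2\pi\operatorname{Im}\tau-c. \tag{6}$$
To check this, note that $2\pi\operatorname{Im}\tau>4$ everywhere. On the segment, $\log a=|\log a|e^{-i\gamma}$ with $1.3<|\log a|<2.3$ and $0\le\gamma\le\delta$. The middle term there is $|\log a|\sin(\vartheta+\gamma+\arctan\frac\delta2)$.

On the ray, write $\log a=-ix+2\log(1+e^{ix})$. The first term contributes $b=2\sin\frac\vartheta2+\delta\cos\frac\vartheta2$. At arclength $s$ along the ray, the power series of the second term bounds its contribution in modulus by
$$\frac{2|e^{ix}|}{1-|e^{ix}|}\Big[(1+s)\sin\frac\vartheta2+\delta\Big]\le\frac b2 .$$
This proves (6).

**The fixed point.** Let $\Sigma=\Gamma+[-2,2]\phi$. For functions continuous on $\Sigma$ and holomorphic inside, put $\|\rho\|=\sup_\Sigma|a|^{1/2}|\rho|$. Define
$$w(x)=\exp\Big(\frac1\phi\int_0^{x+\phi/2}\log a\Big).$$
Since $(\log a)''=-2/a$, we have $w/w_-=a\eta$ with $\eta=1+O(h^2/a)$. Equation (5) becomes
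$$w\rho-w_-\rho_-=w_-H,\qquad H=\eta\Big(\frac{\rho_-}{1+\rho_-}-\lambda\Big)-\rho_- . \tag{7}$$
For given $H$, the residue theorem supplies the solution
$$\rho(x)=\frac1\phi\int\frac{w(y-\phi)}{w(x)}\,\frac{H(y)\,dy}{1-e^{2\pi i(x-y)/\phi}}, \tag{8}$$
where $\Gamma$ is translated along $\phi$ so as to pass through $x+\phi/2$.

There is no other bounded solution. Indeed, a $\phi$-periodic function that is $O(w)$ is a holomorphic function of $e^{-2\pi ix/\phi}$. By (6) it vanishes at $0$ and grows sublinearly, so it is zero by Liouville's theorem.

Again by (6), the kernel in (8) is at most $Ch^{-1}|a(x)|^{-1/2}e^{-c|x-y|/h}$. This controls the constant part $-\lambda$ of $H$. The remainder is defined on $\Gamma+[-1,3]\phi$ and satisfies
$$|a|\,|H+\lambda|\le C\big(h^2|\lambda|+h^2\|\rho\|+\|\rho\|^2\big),$$
with the corresponding Lipschitz bound. For $x\in\Gamma+[-2,-1]\phi$ we integrate this remainder through $x+3\phi/2$ and subtract the pole contribution at $x+\phi$. This costs one factor $|a|$, which the last estimate provides.

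Thus (8) is a contraction on a small ball. Its fixed point solves (5) and has $\|\rho\|\le C|\lambda|$. We define
$$\nu(\lambda,\phi)=\frac{3i}{2\pi\phi}\int_\Gamma\log(1+\rho)\,dx,\qquad \alpha=e^{-2\pi i\nu/3}. \tag{9}$$
These functions are holomorphic in $\lambda$ and $\phi$. To see the latter, note that the ends of $\Gamma$ have a fixed direction in the variable $x/\sqrt\phi$. Near a given $\phi$ the iteration can therefore be run on a fixed strip in that variable, and uniqueness on a common substrip identifies its limit.

**The expansion.** Equation (5) has a formal solution $\sum_j\rho_j(x,\lambda)\phi^j$. Here $\rho_0$ is the small root of (5) at $\phi=0$. The other terms follow recursively on division by $a-(1+\rho_0)^{-2}$, and all are $O(1/a)$. A truncation at order $N$ solves (7) with an error $O(h^N/a)$ in $H$. It therefore lies within $O(h^N)$ of the fixed point.

The formal solution has real coefficients and is invariant under $(x,\phi)\to(-x,-\phi)$. Moving each integral to the imaginary axis, we find that the odd terms drop out. Uniformly in $\lambda$ and $\vartheta$,
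$$\nu\sim\sum_{j\ge0}\phi^{2j-1}\nu_j(\lambda), \tag{10}$$
where each $\nu_j$ is holomorphic, real for real $\lambda$, and zero at $\lambda=0$. In particular,
$$\nu_0'(\lambda)=\frac{3}{2\pi i}\int_{i\mathbb R}\frac{dx}{\sqrt{(a+1-\lambda)^2-4a}},\qquad \nu_0'(0)=\frac1{\sqrt3}. \tag{11}$$
Hence $\lambda\mapsto\nu$ is one-to-one.

## 4. Energy bands

In this section $\phi=2\pi p/q$ is fixed and $x=u+iv$. The formula
$$\log f(x)=\frac1\phi\int\frac{\log[1+\rho(y)]\,dy}{1-e^{2\pi i(x-y)/\phi}}, \tag{12}$$
with the contour through $x-\phi/2$, defines a solution of (3). It tends to $1$ at the bottom of $\Sigma$ and to $\alpha$ at the top. By (3) it extends holomorphically to $u<\pi+\phi$ and off the real axis. We set
$$\tilde f(x;\lambda)=\overline{f(\bar x;\bar\lambda)},\qquad \tilde\alpha(\lambda)=\overline{\alpha(\bar\lambda)},\qquad \beta=\alpha\tilde\alpha-1 .$$

For $\psi_0$ we take $1/\Phi_{\mathsf b}\big(i(x-\phi/2)/2\pi\mathsf b\big)$, where $\Phi_{\mathsf b}$ is Faddeev's quantum dilogarithm and $\phi=2\pi\mathsf b^2$. We use the following known properties [14].

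- It is meromorphic and satisfies $\psi_0(x+\phi)=(1+e^{ix})\psi_0(x)$.
- Its poles lie on $(-\infty,-\pi]$, with a simple pole at $-\pi$. Its zeros lie on $[\pi+\phi,\infty)$.
- In vertical strips it tends to $1$ as $v\to+\infty$. As $v\to-\infty$ it is asymptotic to a nonzero multiple of $e^{ix(x-\phi)/2\phi}$.

The function $W(x)=\psi_0(x+\phi)/\psi_0(-x)$ obeys $W=aW_-$, and $|W|\asymp e^{(u+\phi/2)|v|/\phi}$ for large $|v|$. For two solutions of (3), the Wronskian
$$\langle f,g\rangle=W(x)[f(x+\phi)g(x)-f(x)g(x+\phi)] \tag{13}$$
is $\phi$-periodic.

Every holomorphic solution $g$ bounded on $\Sigma$ is a constant multiple of $f$. Indeed, $\langle f,g\rangle=O(W)$ vanishes by Liouville's theorem as before, and then $g/f$ is periodic and bounded. The same holds for $\tilde f$ on the conjugate strip.

**Behavior at infinity.** Put $\epsilon=e^{2\pi i(x-\pi)/\phi}$. For large $v$ there are solutions with $s_1\to1$ and $Ws_2\to1$ in vertical strips. To construct them, use (5) for $s_1$. For $s_2$ use the equation obeyed by $\sigma=s_2(x-\phi)/[a(x)s_2(x)]$,
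$$\sigma(x)=1+\frac{1-\lambda}{a(x)}-\frac1{a(x+\phi)\sigma(x+\phi)} .$$
Both equations are contractions on $2\pi$-periodic functions for large $v$. The logarithms of $1+\rho$ and $\sigma$ are power series in $e^{ix}$ without constant term. Each $e^{ijx}$ is the $\phi$-difference of $e^{ijx}/(e^{ij\phi}-1)$, or of $xe^{ijx}/\phi$ if $q$ divides $j$. Summing these gives $\log s_1$ and $\log(Ws_2)$.

The shift $x\to x-2\pi$ preserves the two ratios. It therefore multiplies $s_1$ and $s_2$ by $\phi$-periodic functions. By the asymptotics these are $1+O(\epsilon)$ and $-\epsilon^{-1}+O(1)$, respectively.

Any solution can be written as
$$g=c_1(\epsilon)s_1+c_2(\epsilon)s_2 . \tag{14}$$
If $g$ is bounded at the top of $\Sigma$, Wronskians give $c_1=O(1)$ and $c_2=O(W)=o(1/\epsilon)$. Both coefficients are then regular at $\epsilon=0$. If $g$ is bounded at the top of the conjugate strip, we get in addition $c_2(0)=0$. Conjugate statements hold for $v\to-\infty$.

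In particular, $f=O(1+|W|^{-1})$ as $v\to+\infty$. Also, $f\to1$ as $v\to-\infty$, uniformly for $-3\pi/2\le u\le1$.

**A Fourier identity.** We next prove
$$f(-\pi)=\tilde\alpha,\qquad \tilde f(-\pi)=\alpha . \tag{15}$$
Define
$$\chi(z)=\int_\Gamma\psi_0(x)f(x)e^{i(z+\pi)x/\phi}dx,\qquad \chi_0(z)=\frac{e^{-i\pi z/\phi}}{\psi_0(\phi-z)} .$$
Moving the lower end of the contour to $u=-3\pi/2$ continues $\chi$ to $-\pi<\operatorname{Re}z<\pi/2$. The transform sends $D$ to $1+e^{-iz}+T$ and $D^\dagger$ to $1+e^{iz}+T^{-1}$, where $T$ shifts $z$ by $\phi$. Since $\chi_0(z+\phi)=-(1+e^{-iz})\chi_0(z)$, the ratio $g=\chi/\chi_0$ again solves (3). We find its limits as $R\to+\infty$, uniformly for $\delta/2\le\delta'\le2\delta$.

First take $z=-\delta'+iR$. The Gaussian form of $\psi_0$ gives a saddle at $x_s=\phi/2-\pi-z$, deep in the lower half plane. Run the contour up the line $u=\operatorname{Re}x_s-1$, diagonally through $x_s$ until $u=\delta$, and then upward. Since $f\to1$ near the saddle, dominated convergence gives $g\to\kappa_+$. The constant $\kappa_+$ is nonzero and independent of $\lambda$.

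Next take $z=\delta'-iR$. Choose $u_1\in(\pi+2\delta,3\pi/2)$ so that $-u_1$ is not a pole. Run the contour up $u=-u_1$ to height $R$, across to $u=0$, and then upward. On it $|\psi_0f|\le Ce^{-uv/\phi}$, so the integral is $O(e^{-(\pi+\delta')R/\phi})$. Of the poles crossed, the one at $-\pi$ dominates, and $|\chi_0|\sim e^{-\pi R/\phi}$. Hence $g\to\kappa_-f(-\pi)$, where $\kappa_-$ is also nonzero and independent of $\lambda$.

Thus $g$ is bounded on the conjugate strip, so $g=\kappa_+\tilde f$ and $\kappa_-f(-\pi)=\kappa_+\tilde\alpha$. At $\lambda=0$ we have $f\equiv1$, so $\kappa_+=\kappa_-$. This proves (15).

**The monodromy matrix.** Assume $\alpha^3\neq1$. The Wronskian $\langle f,\tilde f\rangle$ is bounded at both ends, so it is constant. Its value is $-c_2(0)$, where $c_2$ is the coefficient of $f$ in (14). If it vanished, $f$ would be bounded on the conjugate strip and equal to $\alpha\tilde f$. Then $\alpha\tilde\alpha=1$, and (15) would give $\alpha^3=1$.

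So $f,\tilde f$ form a basis, and
$$\binom{f(x-2\pi)}{\tilde f(x-2\pi)}=M(\epsilon)\binom{f(x)}{\tilde f(x)}$$
with $M$ holomorphic for $\epsilon\ne0$. Apply the shift to (14). At $\epsilon=0$ the first row of $M$ has polar part $-\epsilon^{-1}(1,-\alpha)$. The second row is regular there and satisfies $\alpha M_{21}+M_{22}=1$. Together with the conjugate conditions at $\epsilon=\infty$, this forces
$$M=\begin{pmatrix}1-\tilde\alpha m-\epsilon^{-1}& m+\alpha\epsilon^{-1}\\ \tilde m+\tilde\alpha\epsilon&1-\alpha\tilde m-\epsilon\end{pmatrix} \tag{16}$$
for two constants $m,\tilde m$.

By (15), $\alpha f-\tilde\alpha\tilde f$ vanishes at $-\pi$. Since $a(-\pi)=0$, Eq. (3) makes it vanish at all points $-\pi-j\phi$ with $j\geq0$. Therefore $(\alpha,-\tilde\alpha)M(1)=0$, which gives
$$\beta m=\alpha-\tilde\alpha^2,\qquad \beta\tilde m=\tilde\alpha-\alpha^2 .$$
If $\beta$ were zero, these equations would give $\alpha^3=1$. Hence $\beta$ can vanish only where $\nu$ is an integer.

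A shift by $2\pi p$ equals $q$ steps of (3). So the product of $p$ successive matrices (16) has trace $P+1+\prod_j a(x+j\phi)$. For $p=1$ the last product is $2-\epsilon-\epsilon^{-1}$. We obtain, by continuity for all $|\lambda|\le r_0$,
$$\boxed{(\alpha\tilde\alpha-1)\,P(\lambda)=1+\alpha^3+\tilde\alpha^3-3\alpha\tilde\alpha .} \tag{17}$$
Setting $P=-|\xi(\mathbf k)|^2$ gives the band condition at $\phi=2\pi/q$. It has no error term.

## 5. The tunneling factor

We now evaluate $\beta$. All estimates are uniform in small $\phi=2\pi p/q$.

**Expansion off the spectrum.** Choose $\mathbf k$ with $\xi=0$, so that $P=\det(L_{\mathbf k}-\lambda)$. Let $d$ be the distance from $\lambda$ to $[0,\infty)$. The Weyl symbol of $L$ is a trigonometric polynomial with leading term $|\xi|^2$. The standard parametrix construction [15, Ch. 8] expands $(L_{\mathbf k}-\lambda)^{-1}$ to any order $N$, with norm error $O(\phi^Nd^{-M_N})$ for some $M_N$.

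The normalized trace of a quantized symbol equals its mean, apart from Fourier coefficients of order at least $q\ge2\pi/\phi$. Hence
$$\frac1p\log P\sim\sum_{j\ge0}\phi^{2j-1}U_j(\lambda),\qquad U_0=\frac1{2\pi}\int_{[0,2\pi]^2}\log(|\xi|^2-\lambda)\,d^2k, \tag{18}$$
and the remainders of the $\lambda$-derivative lose only powers of $d$. Only odd powers of $\phi$ occur. Indeed, at large $\lambda$ the coefficients are fixed by the moments of $L$, which are sums of $\cos(\phi\cdot\text{area})$ over closed walks.

Integrating over one momentum gives $U_0(0)=2S$ and
$$U_0'=-\int_{-\pi}^{\pi}\frac{dx}{\sqrt{(a+1-\lambda)^2-4a}}\qquad(\lambda<0).$$
As $\lambda\to0$, a pair of branch points pinches the contour at each of $x=\pm2\pi/3$. Up to holomorphic terms, each pair contributes $\log(-\lambda)$ times the period around that pair divided by $2\pi i$.

This period is three times the integral in (11). To see it, note that the integrand is the holomorphic differential on the cubic
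$$(1+X+Y)(1+X^{-1}+Y^{-1})=\lambda,\qquad X=e^{ix}.$$
For small $\lambda\neq0$, cyclic permutation of $(1:X:Y)$ has no fixed point on the cubic, so it preserves the differential. The real branch near the line $1+X+Y=0$ is a loop around one pair of branch points. The points $X=0,\infty,-1$ cut it into three arcs that are permuted cyclically, and the arc $X>0$ is $x\in i\mathbb R$. Consequently,
$$U_0'=2\nu_0'\log(-\lambda/9)+\lambda\cdot(\text{holomorphic}). \tag{19}$$
The constant 9 follows by splitting the integral over $[0,\pi]$. A small interval of half-length $s$ about $2\pi/3$ gives $3^{-1/2}\log(3s^2/|\lambda|)$, and the rest gives $3^{-1/2}\log(3/s^2)$.

**A first bound.** By (9), $|\alpha|^{\pm1}$ and $|\tilde\alpha|^{\pm1}$ are at most $e^{C|\lambda|/\phi}$. So $\|M\|\le Ce^{C|\lambda|/\phi}/|\beta|$ for real $x$.

On the left half of a small circle $|\lambda|=r$, Eq. (18) gives $|P|^{1/p}\ge e^{S/\phi}$. The trace formula then gives $|\beta|\le Ce^{(Cr-S)/\phi}$ there. On the right half, $|\beta|\le Ce^{Cr/\phi}$. Seen from $|\lambda|\le r/2$, the left half has harmonic measure at least $1/6$. Since $\log|\beta|$ is subharmonic, we get $|\beta|\le e^{-S/(7\phi)}$ after decreasing $r_0$.

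Put
$$Q=\frac{\alpha^3+\alpha^{-3}-2}{\beta}=-\frac{4\sin^2\pi\nu}{\beta}.$$
Replacing $\tilde\alpha$ by $1/\alpha$ in $\beta M$ gives a rank one matrix, independent of $\epsilon$, with trace $\beta Q$. Where $\operatorname{dist}(\nu,\mathbb Z)\ge1/8$, a single conjugation therefore brings all $M(\epsilon)$ with $|\epsilon|=1$ to the form $Q[\operatorname{diag}(1,0)+O(e^{-c/\phi})]$.

These matrices preserve a narrow cone about the first axis. A product of $p$ of them thus has trace of modulus $|Q|^p[1+O(e^{-c/\phi})]^p$. It follows that $P\neq0$ on this set and that $\log|Q|-p^{-1}\log|P|$ is exponentially small. This difference is harmonic, so
$$\frac{Q'}Q=\frac{P'}{pP}+O(e^{-c/\phi})\qquad\text{where }\operatorname{dist}(\nu,\mathbb Z)\ge\tfrac14 . \tag{20}$$

Near a negative integer value of $\nu$, the polynomial $P$ has no zeros. By (20), $Q$ has winding number zero around that point. Since $\beta$ vanishes only at integers, it has a double zero there. By the maximum principle, (20) also holds near these points.

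**All orders.** Since $\beta(0)=0$ as well, the function
$$Z=\frac{\beta\,\phi^{2\nu}\,\Gamma(\nu)\Gamma(1+\nu)}{2\pi}=\frac{2\pi\,\phi^{2\nu}}{Q\,\Gamma(-\nu)\Gamma(1-\nu)}$$
is holomorphic. It can vanish only at nonnegative integers $\nu$.

Off the positive axis, define $F_j$ by inserting (10) into
$$\sum_j\phi^{2j-1}F_j=\sum_j\phi^{2j-1}U_j-2\nu[\log(-\phi\nu)-1]-\sum_{j\ge1}\frac{B_{2j}\,\nu^{1-2j}}{j(2j-1)}, \tag{21}$$
where $B_{2j}$ are the Bernoulli numbers. By (19), $F_0$ is holomorphic at $0$, with $F_0(0)=2S$ and $F_0'(0)=-3^{-1/2}\log27$.

Choose $r$ in a fixed small interval of positive radii so that $\operatorname{Re}\nu(r)\in\mathbb Z+\frac12$. On $|\lambda|=r$, Eqs. (18), (20) and Stirling's formula give
$$\Big|\frac{Z'}Z+\sum_{j<N}\phi^{2j-1}F_j'\Big|\le \frac{C_N\,\phi^{2N-1}}{|\lambda-r|^{M_N}} \tag{22}$$
for suitable integers $M_N$. On the arc $|\lambda-r|\le\phi^2$ this needs only $Z'/Z=O(\phi^{-2})$. That bound holds because the zeros of $P$ are at distance at least $c\phi$ from the arc.

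Take $N=1$ and integrate around the circle against $(1-\lambda/r)^{M_1}$. The term $F_0'$ drops out, so the sum of $(1-\lambda/r)^{M_1}$ over the enclosed zeros of $Z$ is $O(\phi)$. By (10) these zeros are real up to $O(\phi^\infty)$, so every term has positive real part. A zero in $|\lambda|\le r/2$ would contribute an amount bounded away from zero. Hence there is none.

Now use (22) on a smaller circle of the same kind. Suppose that $F_0,\dots,F_{N-1}$ are holomorphic inside it. Multiplying by $(\lambda-r)^{M_N}$ and applying the maximum principle extends (22) to the interior. After division by $\phi^{2N-1}$, the expression on its left is locally bounded and tends to $-F_N'$ off the positive axis. Vitali's theorem shows that $F_N'$ is holomorphic too. By induction, the expansion of $Z'/Z$ holds uniformly in a disc.

We integrate it from a negative value of $\lambda$, where $|Z|$ is known from (18). This determines $Z$ up to a constant phase. The estimates are uniform in $p/q$, so they extend by continuity to all small $\phi>0$. Since $Z(0)=\beta'(0)/2\pi\nu'(0)$ and $\beta'(0)$ is real, the phase is $\pm1+O(\phi^\infty)$. The sign is independent of $\phi$ by continuity. It is positive for $p=1$, because (17) gives $Q\approx P>0$ at negative $\lambda$.

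We conclude that, for all small $\phi>0$ and uniformly in $|\lambda|\le r_0$,
$$\boxed{\beta=\frac{2\pi\,\phi^{-2\nu}e^{-F}}{\Gamma(\nu)\Gamma(1+\nu)},\qquad F\sim\sum_{j\ge0}\phi^{2j-1}F_j(\lambda).} \tag{23}$$

## 6. Landau levels

Let $\lambda_n$ be the real solution of $\operatorname{Re}\nu=n$. Put $E_n=\mathcal E(\lambda_n)$ and $\beta_n=\beta(\lambda_n)$, and let $\hbar\omega_n=\partial E_n/\partial n$ be the local level spacing.

By (10), $\lambda_n$ expands in powers of $n\phi$ and $\phi^2$. For fixed $n\ge1$, Eq. (23) therefore gives
$$\beta_n\sim\frac{2\pi\,27^n}{n!\,(n-1)!}\,\phi^{-2n}\exp\Big[-\frac{2S}\phi-\sum_{k\ge1}p_k(n)\phi^k\Big]. \tag{24}$$
Here $p_k$ is a polynomial of degree at most $k+1$ and parity $(-1)^{k+1}$, determined by (21). This polynomial dependence was an assumption in the fits of [6].

**Excited levels.** Let $\phi=2\pi/q$. For real $\lambda$ we have $|\alpha|^2=1+\beta$, and for $\lambda>0$ the band condition becomes
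$$4(1+\beta)^{3/2}\sin^2(\pi\operatorname{Re}\nu)=\beta|\xi|^2+2(1+\beta)^{3/2}-2-3\beta .$$
The right side is $\beta|\xi|^2+\frac34\beta^2+O(\beta^3)$. For $\operatorname{Re}\nu\ge\frac12$, Eq. (23) shows that $0<\beta\le e^{-cq}$ and $\partial_\nu\log\beta=O(\log q)$. Taking square roots, we find exactly one solution on each side of every positive integer. Thus
$$\boxed{E_{n,\pm}(\mathbf k)=E_n\pm\frac{\hbar\omega_n}{2\pi}\sqrt{\beta_n|\xi(\mathbf k)|^2+\tfrac34\beta_n^2}\;\big[1+O(e^{-cq})\big].} \tag{25}$$
This holds uniformly in $\mathbf k$ and in $1\le n\le cq$.

Since $|\xi|$ ranges over $[0,3]$, each band has width $\Delta_n=3\hbar\omega_n\sqrt{\beta_n}/2\pi$. The two bands are separated by the gap $G_n=\sqrt3\,\hbar\omega_n\beta_n/2\pi$. Both formulas have relative error $O(e^{-cq})$. The gap is therefore open, and to the same accuracy
$$\boxed{G_n=\frac{2\pi}{3\sqrt3}\,\frac{\Delta_n^2}{\hbar\omega_n}.} \tag{26}$$
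The coefficient does not depend on $n$, $q$, $t$ or $t_\perp$.

These formulas also hold for $\lambda$ itself in place of $\mathcal E(\lambda)$, so they can be compared with published data. For $q=30$ and $n=1$, half the total spread of the level in Table 1 of [6] is $5.358\times10^{-4}$. The series printed there gives $\partial_n\lambda_n\approx0.3165$. Equation (26) then gives $1.097\times10^{-6}$, which is the gap in that table to these four digits.

**The zeroth level.** For $|\nu|\le\frac12$, Eqs. (17) and (23) give
$$P=-\frac{2\pi\nu\,\phi^{2\nu}e^{F}}{\Gamma(1-\nu)^2}\big[1+O(e^{-cq})\big].$$
There is thus a single band, $\lambda=|\xi|^2|P'(0)|^{-1}[1+O(e^{-cq})]$.

To compute $P'(0)$, take $x_0=-\pi$. Then $|\xi|=1$, and (4) gives $-P'(0)=\operatorname{Tr}L^{-1}$. One diagonal entry of $D$ vanishes, so $D^{-1}$ is a terminating geometric series. Summing the squared moduli of its entries gives
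$$-P'(0)=\sum_{0\le j\le l<q}\frac{K_l}{K_j},\qquad K_j=\prod_{i=1}^j4\sin^2\frac{\pi i}q .$$

The sum $J_q=\sum_{j=0}^{q-1}K_j$ is the Kashaev invariant of the figure-eight knot [16]. Since $K_jK_{q-1-j}=q^2$, the double sum over all $j,l$ equals $J_q^2/q^2$. The sequence $K_j$ first decreases from $1$, then increases, and finally decreases to $q^2$. Each term with $l<j$ is therefore at most $\max_iK_i/q^2$, and these terms total at most $J_q$. Since $|P'(0)|$ is exponentially large, so is $J_q$, and those terms are negligible. Including both signs of the energy,
$$\boxed{E_{0,\pm}(\mathbf k)=\pm\frac{t^2}{t_\perp}\,\frac{q^2}{J_q^2}\,|\xi(\mathbf k)|^2\,\big[1+O(e^{-cq})\big].} \tag{27}$$
The flat zero level of [1] thus becomes two bands that touch quadratically.

With $y=\phi/(72\sqrt3)$, the known expansion of the invariant [17] is
$$J_q\sim3^{-1/4}q^{3/2}e^{S/\phi}\Big(1+11y+\tfrac{697}2y^2+\tfrac{724351}{30}y^3+\cdots\Big).$$
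The width in $\lambda$ is therefore
$$\frac{9\sqrt3}q\exp\Big[-\frac{2S}\phi-\frac{11\phi}{36\sqrt3}-\frac{\phi^2}{27}-\frac{1081\phi^3}{29160\sqrt3}+O(\phi^4)\Big].$$
These are exactly the coefficients fitted in [6], and (27) supplies all the higher ones.

## 7. The weak field series

Fix $n\ge1$. Equations (2) and (10) give the perturbation series $E_n\sim\sum_\ell e_\ell(n)\phi^\ell$, whose first term is the Landau level of [1]. To find its growth, we realize it by holomorphic functions on sectors surrounding $\phi=0$. Section 3 covers $0\le\vartheta\le\pi/4$.

**The middle sector.** Let $\pi/4\le\vartheta\le3\pi/4$. We have $|a|=2\cos u+2\cosh v>1.09$ at distance at least $1.1$ from the odd multiples of $\pi$. Let $\Omega$ be the set of points $x$ whose entire ray $x-\phi\mathbb R_+$ keeps this distance. It contains the strip of half-width $1.1$ about the line $\phi\mathbb R$, and the half plane $v\le-1.1$.

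On $\Omega$, Eq. (5) divided by $a$ is a contraction in the supremum norm. Call its small solution $\hat\rho$, and define
$$\hat\nu=\frac{3i}{2\pi}\int_{\mathbb R}\log[1+\hat\rho(\phi s)]\,ds .$$
This function is holomorphic in $\lambda$ and $\phi$. Comparison with the truncated formal solution shows that it also has the expansion (10). Moreover, $\hat\nu(\bar\lambda,-\bar\phi)=-\overline{\hat\nu(\lambda,\phi)}$.

**Matching.** We claim that
$$\nu-\hat\nu=O(e^{-4.5/h})\qquad\text{for }\vartheta=\pi/4,\quad\lambda=O(h). \tag{28}$$
The part of $\Sigma$ up to height $1.55$ lies in $\Omega$. There (5) gives
$$a(1+\rho_-)(1+\hat\rho_-)(\rho-\hat\rho)=(\rho-\hat\rho)_- .$$
Solve $\mu/\mu_-=(1+\rho_-)(1+\hat\rho_-)/\eta$ by an integral of the type (12), cut off at that height. The logarithm of the right side is $O(h|a|^{-1/2})$, so $\log\mu=O(1)$.

The function $w\mu(\rho-\hat\rho)$ is then $\phi$-periodic and tends to zero at the bottom. Let $x_*\in\Gamma$ have height $3/2$. Schwarz's lemma in the variable $e^{-2\pi ix/\phi}$ gives, for $x\in\Gamma$ below $x_*$,
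$$|\rho-\hat\rho|(x)\le C\exp\Big[-\frac1h\int_x^{x_*}\big(2\pi\operatorname{Im}\tau-\operatorname{Re}(\tau\log a)\big)\,|dy|\Big].$$
The bound at $x=0$ also holds across the width of $\Sigma$. As $\delta\to0$, the integral from $0$ to $x_*$ tends to
$$\frac1{\sqrt2}\int_0^{3/2}\big[2\pi-\log(2+2\cosh v)\big]dv>\frac{3(2\pi-2)}{2\sqrt2}>4.54 .$$
We take $\delta$ small enough that the integral exceeds $4.5$.

Forward iteration of (5) continues $\rho$ to the wedge between the upper half of $\Gamma$ and $\phi\mathbb R_+$, where it stays small and $O(1/a)$. The opposite wedge lies in $\Omega$. Both $\nu$ and $\hat\nu$ can thus be integrated along the lower half of $\Gamma$ followed by $\phi\mathbb R_+$. On this path $|\rho-\hat\rho|\le Ce^{-(4.5+c|x|)/h}$, by (6) on the first part and by contraction on the second. This proves (28).

**The dispersion relation.** For an integer $j$, define $\Lambda_j(\phi)$ by $\nu=j$ for $0\le\vartheta\le\pi/4$, and by $\hat\nu=j$ in the middle sector. For $3\pi/4\le\vartheta\le\pi$ put $\Lambda_j(\phi)=\overline{\Lambda_{-j}(-\bar\phi)}$. Extend to the lower half plane by conjugation. By the reality and parity of (10), $\mathcal E(\Lambda_n)$ has the same series $\sum e_\ell\phi^\ell$ in all six sectors.

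Its jumps on the four diagonal rays are $O(e^{-4.5/h})$ by (28). For the real axis we use
$$\operatorname{Im}\nu=\frac3{4\pi}\log(1+\beta)\qquad(\lambda\text{ real},\ \phi>0).$$
Where $\operatorname{Re}\nu=-n$, Eq. (23) gives $\beta=O(e^{-c/\phi}|\operatorname{Im}\nu|^2)$, which forces $\operatorname{Im}\nu=0$. So there is no jump on the negative axis. On the positive axis,
$$\operatorname{Im}\mathcal E(\Lambda_n)=-\frac3{4\pi}\hbar\omega_n\beta_n\,[1+O(\phi^\infty)]=-\frac{\sqrt3}2G_n\,[1+O(\phi^\infty)] .$$
Here $G_n=\sqrt3\hbar\omega_n\beta_n/2\pi$ is now used for all small $\phi>0$. By (24),
$$G_n\sim\frac{t^2}{t_\perp}\,\frac{3\cdot27^n}{n!\,(n-1)!}\,\phi^{1-2n}e^{-2S/\phi}\sum_{j\ge0}b_j(n)\phi^j,\qquad b_0=1. \tag{29}$$

Applying Cauchy's formula to the six sectors of a small disc of radius $r$ and expanding in $\phi$, we obtain
$$e_\ell=\frac1\pi\int_0^r\operatorname{Im}\mathcal E(\Lambda_n)\,\frac{d\phi}{\phi^{\ell+1}}+O\Big(\frac{\Gamma(\ell)}{4.5^{\ell}}+r^{-\ell}\Big).$$
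Because $2S<4.06$, the error is exponentially smaller than the integral. Inserting (29), we find for every $N\geq1$, as $\ell\to\infty$,
$$\boxed{e_\ell(n)=-\frac{t^2}{t_\perp}\,\frac{27^{\,n+1/2}}{2\pi\,n!\,(n-1)!}\left[\sum_{j<N}b_j(n)\frac{\Gamma(\ell+2n-1-j)}{(2S)^{\ell+2n-1-j}}+O\Big(\frac{\Gamma(\ell+2n-1-N)}{(2S)^{\ell}}\Big)\right].} \tag{30}$$
The series diverges for every nonzero flux. Its growth is governed, to all orders, by the gap inside the same Landau level.

The same proof applies to $\lambda_n$, with $t^2/t_\perp$ replaced by $1$. For $n=1,2$ the constant $27^{n+1/2}/[n!(n-1)!]$ equals $81\sqrt3$ and $2187\sqrt3/2$. These are the magnitudes found numerically in [6].

In that work the bion factor $\mathcal P^{\rm bion}$ for $n\geq1$ is defined by the large order coefficients, so it is $\sum_jb_j\phi^j$. The instanton factor $\mathcal P^{\rm inst}$ is the normalized series of the width $\Delta_n$. Equations (26) and (30) therefore prove the conjectured relation
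$$\frac{\mathcal P^{\rm bion}}{(\mathcal P^{\rm inst})^2}=\Big(\frac1{\sqrt3\phi}\frac{\partial\lambda_n}{\partial n}\Big)^{-1}$$
for all $n\ge1$. For $n=0$, Ref. [6] defines $\mathcal P^{\rm bion}$ by the width of the zeroth level and extrapolates $\mathcal P^{\rm inst}$ in $n$. The relation then follows from $-P'(0)\sim2\pi\nu'(0)e^{F(0)}$.

## 8. Conclusion

We have obtained an exact condition for the low energy magnetic bands of the bilayer honeycomb lattice, at any fixed interlayer tunneling. At flux $2\pi/q$, each excited Landau level splits into two bands whose width and gap obey a relation with no adjustable parameter. The zeroth level has a width fixed by the figure-eight knot invariant. The same tunneling factor that opens the gap controls the divergence of the weak field series.

The proofs require small flux and a small fixed energy window, and we have not computed explicit thresholds for either. They do not cover the levels near $\lambda=9$ or the topological string identification proposed in [7].
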